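# Sharp bounds on the thermodynamic curvatures of coexisting pure Lovelock black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamic geometry of charged pure Lovelock black holes of any order $n$, in any dimension $d\ge 2n+2$, along the whole small/large coexistence curve. The normalized scalar and extrinsic curvatures are known to have critical amplitudes $t^2R_N\to-1/8$ and $tK_N\to-1/4$, where $t=1-T/T_c$. We prove that these amplitudes are also exact bounds at all subcritical temperatures. The large black hole always obeys $-[(d-2n)^2-1]/2<t^2R_N<-1/8$. The small one obeys $-1/8<t^2R_N<1/2$ whenever $d\ge3n+1$ or $d\le10$. All four constants are optimal, and $K_N$ has similar optimal bounds. Both curvatures are monotonic on each branch, and on the small branch they change sign exactly once. We also show that universality is not uniform in the dimension: if $n,d\to\infty$ before $t\to0$, the amplitude of the small black hole is the limit of $-n^2/[2(d-n)^2]$.

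## I. INTRODUCTION

Lovelock gravity extends general relativity to higher dimensions while keeping the field equations of second order [1]. In the pure theory one retains a single Euler density of order $n$ and a cosmological constant [2]. Einstein gravity is the case $n=1$. Charged black holes of the pure theory have a small/large phase transition of van der Waals type [3].

Thermodynamic geometry, introduced by Weinhold [4] and Ruppeiner [5], describes such transitions through a metric on the space of equilibrium states. Negative scalar curvature is usually read as attraction between microstates, and positive curvature as repulsion. Wei, Liu and Mann defined a normalized curvature $R_N$ for charged AdS black holes [6]. They found $t^2R_N\to-1/8$ and a repulsive range for small black holes, analytically in $d=4$ and numerically in higher dimensions. Hosseini Mansoori, Rafiee and Wei found $tK_N\to-1/4$ for the extrinsic curvature [7]. Hu et al. derived the amplitude $-1/8$, with its first correction, at a generic critical point [8].

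Pure Lovelock black holes were examined from this viewpoint by Ebrahimi Khuzani, Mirza and Tavakoli Kachi [9]. They fitted exponents and amplitudes of the curvatures for $d=2n+2=4,6,8,10$ and found the same scaling in each dimension. Dubey and Kolekar recently evaluated $R_N$ at the Hawking–Page transition of the same theory [10]. For Einstein gravity, the coexistence curve is known explicitly in $d=4$ [11] and parametrically in every dimension [12, 13]. To our knowledge, what has been established about the curvatures of the coexisting phases beyond four-dimensional Einstein gravity is either an expansion near $T_c$ or an evaluation in particular dimensions.

Here we obtain inequalities that hold for every order, dimension and subcritical temperature. They show that $-1/8$ and $-1/4$ are one-sided bounds for the large black hole in every pure Lovelock theory. For the small black hole they are bounds from the other side if $d\ge3n+1$ or $d\le10$, which includes all of Einstein gravity and all cases of Ref. [9]. This last property fails at large $n$ when $d/n$ tends to a limit below $3$. All results are derived analytically.

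Section II sets up the coexistence conditions. Section III states the bounds and proves the qualitative properties of the curvatures. Sections IV and V treat small and large black holes, Sec. VI treats high dimensions, and Sec. VII concludes. Two appendices contain elementary estimates.

## II. COEXISTING CHARGED BLACK HOLES IN PURE LOVELOCK GRAVITY

Let $n\ge1$, $d\ge2n+2$, $\hat\alpha_n>0$ and $Q>0$. We set $G=1$ and write $\Omega$ for the area of the unit $(d-2)$-sphere. The mass and entropy are [3, 9]

$$M=\frac{\Omega r_+^{d-1}}{d-1}P+\frac{\hat\alpha_n(d-2)\Omega\, r_+^{d-2n-1}}{16\pi}+\frac{2\pi Q^2r_+^{3-d}}{(d-3)\Omega},\qquad S=\frac{n\hat\alpha_n(d-2)\Omega\, r_+^{d-2n}}{4(d-2n)}, \tag{1}$$

with $dM=TdS+VdP+\Phi dQ$. Only these horizon relations will be used. As in Ref. [9], we adopt them for even $n$ as well, although the metric function is then not real at large radius.

Introduce

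$$p=2n-1,\qquad q=d-2n,\qquad m=2d-2n-3=p+2q-2. \tag{2}$$

Then $p\ge1$, $q\ge2$, $m>p$, $m>q$, $S\propto r_+^q$ and $V\propto r_+^{p+q}$. The temperature is

$$T=\frac{4Pr_+^{p}}{n\hat\alpha_n(d-2)}+\frac{q-1}{4\pi nr_+}-\frac{8\pi Q^2r_+^{-m}}{n\hat\alpha_n(d-2)\Omega^2}, \tag{3}$$

and the critical point is at

$$r_c^{m-1}=\frac{32\pi^2mQ^2}{n\hat\alpha_n(q-1)\Omega^2},\qquad T_c=\frac{(m-1)(q-1)}{2\pi pm\,r_c}.$$

From now on $T$ is measured in units of $T_c$. We put $t=1-T$, $u=\ln(r_+/r_c)$ and $x=e^{-u}$. Differentiation of Eq. (3) gives

$$\Big(\frac{\partial T}{\partial u}\Big)_P=p\,\delta,\qquad \Big(\frac{\partial P}{\partial u}\Big)_T\propto-e^{-pu}\delta,\qquad \delta(u)=T-\Theta(u),\qquad \Theta(u)=\frac{mx-x^m}{m-1}. \tag{4}$$

The spinodal temperature $\Theta$ rises from $-\infty$ to $\Theta(0)=1$ and then decreases to $0^+$. We note that

$$\partial_u\delta+m\delta=m(T-x). \tag{5}$$

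For $0<T<1$ the function $\delta$ has two simple zeros and the sign pattern $+,-,+$. Thus the isotherm falls from $+\infty$, rises, and falls to $0^+$. The Maxwell area $\int(P-P_0)\,dV$, taken between the outer intersections with $P=P_0$, decreases strictly with $P_0$. It is negative at the local maximum of $P$ and positive at the local minimum. If that minimum is not positive, the area tends to $+\infty$ as $P_0\to0^+$.

Hence there is a unique coexisting pair $u_s<0<u_l$, lying outside the two zeros of $\delta$. The conditions $\int dP=\int V\,dP=0$ read

$$I(-p)=I(q)=0,\qquad I(z)=\int_{u_s}^{u_l}\delta(u)\,e^{zu}\,du. \tag{6}$$

Subscripts $s$ and $l$ denote values at $u_s$ and $u_l$. We also write

$$u_{l,s}=u_0\pm h,\qquad \rho=e^{-2h},\qquad \sigma=\Theta(u_l)\in(0,T).$$

Our main tool is Descartes' rule for exponential sums [14]. The number of real zeros of a nonzero sum $\sum_j c_je^{z_ju}$, counted with multiplicity, is at most the number of sign changes of the $c_j$ ordered by exponent. A standard consequence is

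$$\operatorname{sign}I(z)=\operatorname{sign}\,[(z+p)(z-q)]. \tag{7}$$

To see this, let $z\ne-p,q$ and choose $g=e^{zu}-c_1e^{-pu}-c_2e^{qu}$ to vanish at the two zeros of $\delta$. Then $g$ has no other zeros and its coefficients alternate. It has the sign of $\delta$ if $z$ lies outside $[-p,q]$, and the opposite sign if $z$ lies inside. Since $I(z)=\int\delta g\,du$, Eq. (7) follows.

Because $\delta_s,\delta_l>0$, the implicit function theorem makes $u_s$ and $u_l$ smooth in $T$. Let a dot denote $d/dT$. Differentiate Eq. (6) and take the combination with weight $\omega(u)=e^{q(u-u_s)}-e^{-p(u-u_s)}$, which vanishes at $u_s$. The result is

$$\dot u_l=-\frac b{\delta_l},\qquad b=\frac{\int_{u_s}^{u_l}\omega\,du}{\omega(u_l)},\qquad qb=1-e^{-qh}\,\frac{(p+q)\sinh ph}{p\sinh(p+q)h}>1-e^{-qh}. \tag{8}$$

The weight that vanishes at $u_l$ gives $\dot u_s>0$ in the same way, so $\dot h<0$. Finally, $I(-p)=0$ implies $\int_{u_s}^\infty\Theta e^{-pu}du>0$, and therefore

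$$1<x_s^{m-1}<\frac{m(m+p)}{p+1}\le m^2. \tag{9}$$

## III. THERMODYNAMIC GEOMETRY ALONG THE COEXISTENCE CURVE

Consider the metric $dl^2=C_V\,dT^2/T^2-(\partial_VP)_T\,dV^2/T$. Since $P$ is linear in $T$, the normalized curvatures $R_N=C_VR$ and $K_N=\sqrt{C_V}\,K$ are [6, 7, 9]

$$R_N=\frac{1-\chi^2}2,\qquad K_N=\frac{1-\chi}2,\qquad \chi=T\frac{\partial_{T,V}P}{\partial_VP}=\frac T\delta=\frac pq\,\frac{C_Q}{S}. \tag{10}$$

Here $C_Q$ is the heat capacity at fixed $P$ and $Q$. We write $R_{s,l}$ and $K_{s,l}$ for the values of $R_N$ and $K_N$ in the two phases.

**Theorem.** *Let $n\ge1$, $d\ge2n+2$ and $0<T<1$.*

*(a) One has $\chi_s<\chi_l$, and both increase strictly with $T$. As $T\to1$, $t\chi_{s,l}\to1/2$. As $T\to0$, $\chi_s\to0$ and $\chi_l\to q$.*

*(b) The small black hole satisfies*

$$\chi_s<\lambda\,\frac Tt,\qquad \lambda=\max\Big(\frac12,\frac pm\Big)<1. \tag{11}$$

*If $d\ge3n+1$ or $d\le10$, then $t\chi_s<1/2$.*

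*(c) The large black hole satisfies*

$$1+\frac1{2t}<\chi_l<1+\frac{q-1}t. \tag{12}$$

Inserting these bounds in Eq. (10) gives Table I. By part (a), each endpoint is approached as $T\to0$ or $T\to1$, so none can be improved in any of the theories listed. In the remaining theories, Eq. (11) gives $t^2R_s>-\lambda^2/2$ and $tK_s>-\lambda/2$.

**Table I.** Exact ranges of the scaled curvatures on the coexistence curve, with $q=d-2n$.

| Phase | Range of $t^2R_N$ | Range of $tK_N$ | Valid for |
|---|---|---|---|
| Large | $\left(-\frac{q^2-1}2,\,-\frac18\right)$ | $\left(-\frac{q-1}2,\,-\frac14\right)$ | all $d\ge2n+2$ |
| Small | $\left(-\frac18,\,\frac12\right)$ | $\left(-\frac14,\,\frac12\right)$ | $d\ge3n+1$ or $d\le10$ |

The theorem also fixes the signs of the curvatures in every theory.

- Both curvatures decrease strictly with $T$ on each branch, and $R_l<R_s$.
- The large black hole is always attractive, with $R_l<-(q^2-1)/2$. This is the $T\to0$ value, where the charge is negligible. It corresponds to the constant curvature at the neutral Hawking–Page transition [10, 15].
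- The small black hole is repulsive exactly for $T<T_0$, where $T_0$ is the unique solution of $\chi_s=1$. By Eq. (11), $T_0>1/(1+\lambda)>1/2$.

We prove part (a) in this section. The limit $\chi_s\to0$ will follow from Eq. (11).

### i. Ordering of the two phases

Carrying out the integral in Eq. (6) gives

$$E(z)\equiv z(z-1)(z-m)e^{-zu_0}I(z)=e^{zh}Y_l(z)-e^{-zh}Y_s(z),$$

where $Y_i(z)=\delta_iz^2+\beta_iz+mT$ for some constants $\beta_s,\beta_l$. Hence

$$\frac{E(z)+E(-z)}{2z\sinh zh}=(\delta_l-\delta_s)\,z\coth zh+\beta_l+\beta_s .$$

We have $E(1)=E(m)=0$. Since $1\le p<m$, Eq. (7) gives $E(-1)\ge0$ and $E(-m)<0$. The right side is therefore smaller at $z=m$ than at $z=1$. As $z\coth zh$ increases with $z$, we conclude that

$$\delta_l<\delta_s, \tag{13}$$

which is $\chi_s<\chi_l$.

### ii. Monotonicity and limiting values

Define

$$F(u)=\frac1{(p+q)T}\int_{u_s}^u\big[e^{p(u-v)}-e^{-q(u-v)}\big]\,\delta(v)\,dv,\qquad (\partial_u-p)(\partial_u+q)F=\frac\delta T .$$

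By Eq. (6), $F$ has double zeros at $u_s$ and $u_l$, so $F''(u_i)=1/\chi_i$. Moreover, $F$ equals $-1/(pq)$ plus a combination of $e^{pu}$, $e^{-u}$, $e^{-qu}$ and $e^{-mu}$.

The function $H=\partial_TF+\dot u_l\,\partial_uF$ is a combination of these four exponentials alone, so it has at most three zeros. Differentiating the endpoint conditions gives

$$H(u_l)=H'(u_l)=H(u_s)=0,\qquad H'(u_s)=\frac{2\dot h}{\chi_s}<0,\qquad H''(u_l)=\frac{d}{dT}\frac1{\chi_l}.$$

The three zeros are exhausted. Thus $H<0$ on $(u_s,u_l)$ and $H''(u_l)<0$, so $\chi_l$ increases with $T$.

Likewise, $\tilde H=\partial_TF+\dot u_s\,\partial_uF$ has a double zero at $u_s$ and a simple zero at $u_l$, with $\tilde H'(u_l)=-2\dot h/\chi_l>0$. Hence $\tilde H''(u_s)<0$, and $\chi_s$ increases too.

As $T\to1$, the nested intervals $[u_s,u_l]$ shrink to the point $0$, because $\int(1-\Theta)e^{-pu}du=t\int e^{-pu}du\to0$. For $u=u_0+hv$ with $|v|\le1$,

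$$\frac{2\delta}{mh^2}=\Big(v+\frac{u_0}h\Big)^2-\frac{2t}{mh^2}+O(h).$$

By Eq. (6), this is orthogonal to two weights of the form $1+O(h)$ and $v+O(h)$. It therefore tends to $v^2-1/3$. Thus $t\simeq mh^2/6$ and $\delta_{s,l}/t\to2$, which reproduces the known critical amplitudes.

As $T\to0$, we have $u_l\to\infty$ because $\sigma<T$, while $u_s$ stays bounded by Eq. (9). The leading terms of $I(q)=0$ give $T/\sigma\to q/(q-1)$. Hence $\chi_l=T/(T-\sigma)\to q$.

### iii. Exact solution for $d=2n+2$

Here $q=2$. Put $k=2n=p+1=m-1$ and $v=u-u_0$. Then $e^vF$ is a combination of $1$, $e^{\pm v}$ and $e^{\pm kv}$ with double zeros at $v=\pm h$. Descartes' rule fixes it up to a factor, and the constant term of $F$ fixes that factor:

$$e^vF=\frac{\sinh h}p\left[\frac{\cosh kv}{k\sinh kh}-\frac{\cosh v}{\sinh h}+\coth h-\frac{\coth kh}k\right].$$

Consequently,

$$\frac1{\chi_{l,s}}=\frac{e^{\mp h}D\sinh h}p,\qquad D=k\coth kh-\coth h,\qquad \chi_s=\rho\chi_l. \tag{14}$$

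Comparing the coefficients of $e^{-v}$ and $e^{-mv}$ in the differential equation for $F$, with $X=e^{-u_0}$, gives

$$X^k=\frac{k^2-1}{k\coth h\sinh kh-\cosh kh},\qquad T=X^{k+1}\frac{\sinh kh}{k\sinh h}. \tag{15}$$

For $n=1$ this is the known curve [11, 13].

### iv. The $(S,Q)$ plane

Ref. [9] also uses the metric $A\,dS^2+B\,dQ^2$ at fixed $P$, with $A=-M_{SS}\propto-\delta/S$ and $B=M_{QQ}=\Phi/Q$. We denote its curvatures by $\mathcal R$ and $\mathcal K$. From Eq. (3) and the identities $B_{SS}+A_{QQ}=0$ and $B_Q=0$,

$$\mathcal K=\frac{A_Q}{2A\sqrt B}=\frac{m\,x^m\,\chi}{(m-1)(m+p)\,T\sqrt{\Phi Q}},\qquad \mathcal R=2\mathcal K^2+\frac{B_S(AB)_S}{2A^2B^2},$$

up to the sign convention for $\mathcal R$. The theorem therefore bounds $\mathcal K$ as well.

At the critical point $A=A_S=0$. On both branches we thus obtain the exact amplitudes

$$t\,\mathcal K\sqrt{\Phi Q}\to\frac{2d-2n-3}{8(d-2)(d-n-2)},\qquad \frac{|\mathcal R|}{\mathcal K^2}\to2 .$$

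The first limit equals $3/16$, $5/64$, $7/144$ and $9/256$ for $d=2n+2=4,6,8,10$. The fits of Ref. [9] were made at different points, namely the simple zeros of $\delta$ on a subcritical isobar. Those points lie inside the coexistence region.

## IV. CURVATURE BOUNDS FOR SMALL BLACK HOLES

Let $a=\lambda m=\max(p,m/2)$ and $\tau=1-\Theta=\delta+t$. Let $u_*>0$ solve $\Theta(u_*)=\Theta(u_s)$ if $\Theta(u_s)>0$, and let $u_*=\infty$ otherwise. By Eq. (13), $u_*>u_l$.

Equation (7) gives $I(-a)\ge0$, and $\delta>0$ beyond $u_l$. Therefore

$$t\int_{u_s}^{u_*}e^{-au}du<\int_{u_s}^{u_*}\tau e^{-au}du. \tag{16}$$

By Eq. (5), $\partial_u\tau+m\tau=m(1-x)$. We multiply by $e^{-au}$ and integrate by parts. The function $\tau$ takes the same value at both ends, or else the upper boundary term vanishes. In either case,

$$(a+m)\int_{u_s}^{u_*}\tau e^{-au}du=a\tau_s\int_{u_s}^{u_*}e^{-au}du-mJ,\qquad J=\int_{u_s}^{u_*}(x-1)x^a\,du. \tag{17}$$

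We claim that $J>0$. On each side of $u=0$, use the level $\theta=\Theta(u)$ as the integration variable. Denote the solutions of $\Theta=\theta$ by $u_-<0<u_+$. Then

$$J=\frac{m-1}m\left[\int_{\Theta(u_s)}^1\psi(u_-)\,d\theta-\int_{\max(\Theta(u_s),0)}^1\psi(u_+)\,d\theta\right],$$

where

$$\psi(u)=\frac{(x-1)x^a}{x^m-x}=x^{a-m/2}\,\frac{\sinh(u/2)}{\sinh[(m-1)u/2]}>0 .$$

Since $a\ge m/2$, the factor $x^{a-m/2}$ is at least $1$ at $u_-$ and at most $1$ at $u_+$. The ratio of hyperbolic sines decreases with $|u|$, and $|u_-|<u_+$ by Eq. (A.1). Thus $\psi(u_-)>\psi(u_+)$ and $J>0$.

Equations (16) and (17) now give $(a+m)t<a\tau_s$, that is, $\delta_s>t/\lambda$. This proves Eq. (11).

One has $\lambda=1/2$ exactly when $d\ge3n+1$. The other cases with $d\le10$ are $(d,n)=(6,2),(8,3),(9,3),(10,4)$, and Appendix B proves $t\chi_s<1/2$ for them. This completes part (b).

## V. CURVATURE BOUNDS FOR LARGE BLACK HOLES

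For $0<\theta<1$, write the solutions of $\Theta=\theta$ as $u_\pm=c\pm\eta$, and put $W=-\ln\theta$. Let $L(y)=\ln(\sinh y/y)$. Appendix A shows that

$$\frac{du_+}{dW}>1,\qquad \frac{dc}{dW}>\frac13,\qquad \frac{d\eta}{dW}\ge\frac\eta{2W},\qquad W\le2\eta L'(m\eta)<2\eta. \tag{18}$$

At the level $\theta=\sigma$ we have $u_+=u_l$. Equation (13) gives $u_s<u_-$, so $h>\eta$ at this level.

### i. Lower bound on $\chi_l$

Since $q\ge2$, Eq. (7) gives $I(2)\le0$. Removing the interval $(u_s,u_-)$, where $\delta>0$, leaves $\int_{u_-}^{u_+}(T-\Theta)e^{2u}du<0$. Equivalently,

$$T<\sigma+\frac1{\mu(\sigma)}\int_\sigma^1\mu(\theta)\,d\theta,\qquad \mu(\theta)=\int_{\Theta>\theta}e^{2u}du=e^{2c}\sinh2\eta. \tag{19}$$

We compare $\mu$ with $\mu_0(\theta)=(1+2\theta)(1-\theta)^{1/2}\theta^{-3/2}$. The logarithmic derivatives are

$$\frac{d\ln\mu}{dW}=2\frac{dc}{dW}+2\coth2\eta\,\frac{d\eta}{dW},\qquad \frac{d\ln\mu_0}{dW}=\frac12+\frac1{1+2\theta}+\frac\theta{2(1-\theta)} .$$

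For $\theta\le1/2$, the second is at most $2$, while the first exceeds $2\,du_+/dW>2$.

For $\theta\ge1/2$, use Eq. (18) and the monotonicity of $y\coth y$. The first derivative exceeds $\frac23+\frac12\coth W$. Since $\coth W=(1+\theta^2)/(1-\theta^2)$,

$$\frac23+\frac12\coth W-\frac{d\ln\mu_0}{dW}=\frac{(2\theta-1)(\theta+2)}{6(1+\theta)(1+2\theta)}\ge0 .$$

Thus $\mu/\mu_0$ decreases with $\theta$ on $(0,1)$. We may therefore replace $\mu$ by $\mu_0$ in Eq. (19). Using $\int_\sigma^1\mu_0\,d\theta=2(1-\sigma)^{3/2}\sigma^{-1/2}$, we find

$$T<\frac{3\sigma}{1+2\sigma}.$$

This is $\sigma>T/(1+2t)$, or $\chi_l-1=\sigma/(T-\sigma)>1/(2t)$.

### ii. Upper bound on $\chi_l$ for $d\ge2n+3$

Now $q\ge3$ and $m\ge5$. The desired bound is equivalent to

$$Z\equiv(q-1)\delta_l-t\sigma=T(q-1+\sigma)-q\sigma>0 .$$

It holds near $T=1$, since $\delta_l/t\to2$. It therefore suffices to show that $\dot Z<0$ wherever $Z=0$.

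Let $\Gamma=dW/du_+$ at $\theta=\sigma$. By Eq. (8), $\dot\sigma=\sigma\Gamma b/\delta_l$. At a zero of $Z$,

$$\delta_l=\frac{\sigma(1-\sigma)}{q-1+\sigma},\qquad q-T=\frac{q(q-1)}{q-1+\sigma},$$

and so

$$\dot Z=q-1+\sigma-(q-T)\dot\sigma=q-1+\sigma-\frac{(q-1)\,qb\,\Gamma}{1-\sigma}. \tag{20}$$

The function $L$ is increasing and convex with $L(0)=0$, so $L(\eta)+L(3\eta/2)\le L((m-1)\eta)$. Equations (A.2), (A.3) and (18) then give

$$\begin{aligned}(1-\Gamma)(e^{3\eta}-1)&=3\eta\,e^{-(m-3/2)\eta}\,e^{L(\eta)+L(3\eta/2)-L((m-1)\eta)}\le3\eta\,e^{-2m\eta/3}\\&\le3\eta\,[1-L'(m\eta)]\le3\eta-\tfrac32W\le e^{3\eta}\sigma^{3/2}-1 .\end{aligned}$$

This rearranges to $\Gamma(1-e^{-3\eta})\ge1-\sigma^{3/2}$. By Eq. (8), $qb>1-e^{-3\eta}$. Hence

$$qb\,\Gamma>1-\sigma^{3/2}\ge1-\frac{\sigma+\sigma^2}2\ge(1-\sigma)\Big(1+\frac\sigma{q-1}\Big).$$

Equation (20) now gives $\dot Z<0$, as required.

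### iii. Upper bound on $\chi_l$ for $d=2n+2$

We must show that $\chi_l<1+1/t$. Equation (14) gives

$$\frac{2p}{\chi_l}=(1-\rho)\,k\coth kh-(1+\rho)>p-m\rho, \tag{21}$$

so $\chi_l<2+(m/p)\chi_s$. For $n\ge2$ we have $\lambda=p/m$. Equation (11) then yields $\chi_l<2+T/t=1+1/t$.

For $n=1$, Eqs. (14) and (15) become

$$\chi_l=\frac{2(1+\rho)}{(1-\rho)^2},\qquad T=X^3\cosh h,\qquad X^2=\frac3{1+2\cosh^2h}=\frac{6\rho}{1+4\rho+\rho^2}.$$

Since $X\cosh h>1$, we have $T>X^2$. Moreover,

$$X^2-\frac{\chi_l-2}{\chi_l-1}=\frac{2\rho^2(1-\rho)^2}{(1+4\rho+\rho^2)(1+4\rho-\rho^2)}>0 .$$

Thus $T>(\chi_l-2)/(\chi_l-1)$, which is $\chi_l<1+1/t$. This completes the proof of the theorem.

## VI. CRITICAL BEHAVIOR IN HIGH DIMENSIONS

Let $n\to\infty$ with $n/(d-n)\to\kappa\in[0,1]$, so that $p\to\infty$ and $p/m\to\kappa$. Keep $T\in(0,1)$ fixed. Multiplying Eq. (5) by $e^{-pu}$ and using $I(-p)=0$ gives the exact relation

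$$\delta_s-\rho^p\delta_l=m\left[\frac{x_s(1-\rho^{p+1})}{p+1}-\frac{T(1-\rho^p)}p\right].$$

By Eq. (9), $x_s\to1$. Also $\delta_l<1$ and $\rho<x_l<\sigma<T$, so $\rho^p\to0$. Therefore $(p/m)\delta_s\to t$, and

$$\chi_s\to\kappa\,\frac Tt,\qquad t^2R_s\to\frac{t^2-\kappa^2T^2}2,\qquad tK_s\to\frac{t-\kappa T}2. \tag{22}$$

This has three consequences.

First, the critical limit and the high-dimension limit do not commute unless $\kappa=1/2$:

$$\lim_{n\to\infty}\lim_{t\to0}t^2R_s=-\frac18,\qquad \lim_{t\to0}\lim_{n\to\infty}t^2R_s=-\frac{\kappa^2}2. \tag{23}$$

Second, for $\kappa\ge1/2$ the bound (11) is asymptotically saturated at every temperature. If $\kappa>1/2$, the inequality $t^2R_s>-1/8$ fails at suitable $t$ for all large $n$. The slope $3$ in the condition $d\ge3n+1$ therefore cannot be lowered.

Third, since $\chi_s$ is monotonic, the temperature at which repulsion ends has the limit

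$$T_0\to\frac1{1+\kappa}=\lim\Big(1-\frac nd\Big). \tag{24}$$

The family $d=2n+2$ of Ref. [9] has $\kappa=1$. At fixed $T$ we have $\coth kh\to1$ in Eq. (21), so $\chi_l-2-\chi_s\to0$. Hence $\chi_l\to1+1/t$, and the upper bound in Eq. (12) is also saturated at every temperature.

For this family we can give the crossover between the two limits in Eq. (23). Put $h=y/k$ in Eqs. (14) and (15), and let $k=2n\to\infty$ at fixed $y$. On both branches,

$$2nt\to\ln\frac{\sinh y}y,\qquad t^2R_N\to-\frac12\left[\frac{\ln(\sinh y/y)}{y\coth y-1}\right]^2. \tag{25}$$

The last expression tends to $-1/8$ as $y\to0$ and to $-1/2$ as $y\to\infty$. At large $n$, the van der Waals amplitude is therefore confined to the window $t\ll1/n$.

## VII. CONCLUSIONS

We have controlled the thermodynamic curvatures of charged pure Lovelock black holes on the entire coexistence curve, for every order and dimension. The curvatures are monotonic on each branch. The large black hole is always attractive, and the small one changes from repulsive to attractive exactly once.

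The critical amplitudes $-1/8$ and $-1/4$ bound the large phase at every subcritical temperature. For $d\ge3n+1$ or $d\le10$ they strictly separate the two phases, and Table I gives the exact ranges. Through Eq. (10), the same inequalities bound $C_Q/S$. In high dimensions the amplitude $-1/8$ is not approached uniformly, and Eqs. (22)–(25) describe what replaces it.

One constant remains undetermined. For $10<d\le3n$, our lower bound $t^2R_s>-\lambda^2/2$ is optimal only asymptotically, and we have not found the best constant at each finite $d$.

## Appendix A

Here we derive the properties of the level sets of $\Theta$. The equation $\Theta(c+\eta)=\Theta(c-\eta)$ gives $e^{-(m-1)c}=m\sinh\eta/\sinh m\eta$. Substituting this in $\Theta$, we find

$$c=\frac{L(m\eta)-L(\eta)}{m-1}>0,\qquad W=c+L(m\eta)-L((m-1)\eta). \tag{A.1}$$

In particular $|u_-|<u_+$. From Eq. (4),

$$1-\frac{dW}{du_+}=\frac{e^{-mu_+}}\theta=e^{-m\eta+L(\eta)-L((m-1)\eta)}\in(0,1). \tag{A.2}$$

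This is the first inequality in Eq. (18). The last follows from Eq. (A.1), because $L'(y)=\coth y-1/y$ is increasing and less than $1$.

For the other two we use Euler's product, $L(y)=\sum_{j\ge1}\ln(1+y^2/j^2\pi^2)$. Term by term, $L(a\eta)-L(a'\eta)$ is increasing and concave in $\eta^2$ when $a>a'$. The same is then true of $W$, which vanishes at $\eta=0$. Hence $0<\eta\,dW/d\eta\le2W$.

Also term by term, $g(a)=\partial_\eta L(a\eta)$ is increasing and concave in $a^2$. Thus

$$g(m)-g(m-1)\le\frac{2m-1}{m^2-1}\,[g(m)-g(1)]<2\,\frac{dc}{d\eta}.$$

This gives $dW/d\eta<3\,dc/d\eta$ and completes Eq. (18).

Finally, the inequality $L'(y)\le\tanh(y/3)$ is equivalent to the hyperbolic Huygens inequality $3v\le2\sinh v+\tanh v$ with $v=2y/3$. The latter follows by integrating $2\cosh v+\cosh^{-2}v\ge3$. Therefore

$$1-L'(y)\ge\frac2{1+e^{2y/3}}\ge e^{-2y/3}. \tag{A.3}$$

## Appendix B

We prove $t\chi_s<1/2$ in the four cases left in Sec. IV.

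First let $d=2n+2$ with $k=4,6,8$. Since $t<-\ln T$, it suffices to show that $1/\chi_s+2\ln T$ is nondecreasing in $h$, for it vanishes at $h=0$. Put $w=\tanh h$ and $\zeta=w\coth kh<1$, so that $k\zeta-1=wD$. Equation (15) gives

$$-\frac{d\ln T}{dh}=\frac{D(1+\zeta)}{k-\zeta}.$$

Define $f=1-d\ln D/d\ln w$ and $\epsilon=D/(k-1)$. The function $D$ increases from $0$ to $k-1$, so $\epsilon<1$. By Eq. (14), the required condition is

$$(1+w)(1-f)+\frac{1+w}{1-w}\ge2+\frac{2wD}{k-\zeta}.$$

Since $k-\zeta>k-1$, it is enough that

$$f\le\frac w{1-w}+\frac{2w(1-\epsilon)}{1+w}. \tag{B.1}$$

**The cases $k=4,6$.** We use the partial fraction expansion

$$D=\sum_{j=1}^{k-1}\frac w{\sin^2\phi_j+w^2\cos^2\phi_j},\qquad \phi_j=\frac{\pi j}k .$$

It shows that $f$ is a weighted mean of $2w^2\cot^2\phi_j/(1+w^2\cot^2\phi_j)$. Here $\cot^2\phi_j\le3$, so

$$f\le\frac{6w^2}{1+3w^2}=\frac w{1-w}-\frac{w(1-3w)^2}{(1-w)(1+3w^2)}.$$

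This implies Eq. (B.1).

**The case $k=8$.** With $\xi=w^2$,

$$\frac Dw=\frac{21+63\xi+27\xi^2+\xi^3}{1+7\xi+7\xi^2+\xi^3},\qquad f=\frac{8\xi\,(21+60\xi+78\xi^2+28\xi^3+5\xi^4)}{21+210\xi+615\xi^2+652\xi^3+259\xi^4+34\xi^5+\xi^6}.$$

The inequality $f\le8\xi/(1+7\xi)$ reduces to $3\xi+117\xi^2+78\xi^3+58\xi^4-\xi^5+\xi^6\ge0$, which holds on $[0,1]$. Furthermore,

$$\frac{8w^2}{1+7w^2}-\frac w{1-w}=\frac{w(1-3w)(5w-1)}{(1-w)(1+7w^2)}.$$

This is positive only for $1/5<w<1/3$, where it is below $w/10$. On that interval $\epsilon$ is below its value at $w=1/3$, which is less than $3/4$. The last term of Eq. (B.1) then exceeds $3w/8$, so Eq. (B.1) holds.

**The case $(d,n)=(9,3)$.** This theory has $m=9$ and $(p,q)=(5,3)$, while $(10,4)$ has $m=9$ and $(p,q)=(7,2)$. At a given $T$ the two share the same function $\delta$. Mark the quantities of $(9,3)$ with a tilde. Then $I(-7)=I(2)=0$, whereas Eq. (7) gives $\tilde I(-7)>0$ and $\tilde I(2)<0$.

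Suppose that $\tilde u_s\ge u_s$. Then $\tilde I(-7)>0$ forces $\tilde u_l>u_l$ and

$$\int_{u_l}^{\tilde u_l}\delta\,e^{-7u}du>\int_{u_s}^{\tilde u_s}\delta\,e^{-7u}du .$$

Both integrands are positive. The factor $e^{9u}$ exceeds $1$ on the first interval and is below $1$ on the second. Inserting it gives $\tilde I(2)>0$, a contradiction. Hence $\tilde u_s<u_s$, and so $\tilde\chi_s<\chi_s<1/(2t)$.
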